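\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}{Assumptions}
\renewcommand{\theAss}{A\arabic{Ass}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Optimal Weyl Formulae on Manifolds with Cylindrical Ends]{Optimal Weyl Formulae for\\ Operators on Manifolds with Cylindrical Ends}
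\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weyl formula, $SG$-calculus, manifold with cylindrical ends, periodic orbits}
\subjclass[2020]{Primary: 58J50; Secondary: 35P20, 58J40, 81Q20}

\begin{document}

\begin{abstract}
We determine the optimal remainder in the Weyl formula for a positive selfadjoint elliptic operator $A\in L^{m_1,m_2}_\cl$ on a manifold with cylindrical ends of dimension $n\ge2$, for all $m_1,m_2>0$. With $m=\min\{m_1,m_2\}$, it is $O(\lambda^{(n-1)/m})$ if $m_1\ne m_2$ and $O(\lambda^{(n-1)/m}\log\lambda)$ if $m_1=m_2$. With no hypothesis on the Hamiltonian flow, we compute the oscillating term of this size, and obtain a necessary and sufficient condition for the remainder to be smaller. For $m_1=m_2$ the condition holds whenever the corner symbol is analytic, and the logarithm can be removed for a class of operators containing $(1+|x|^2)(1-\Delta)$.
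\end{abstract}

\maketitle

\section*{Introduction}

We study the remainder in the Weyl formula for elliptic $SG$-classical operators on manifolds with cylindrical ends. We find its optimal order of magnitude for every choice of the two orders of the operator, and we compute its leading part.

On $\R^n$, a symbol belongs to $SG^{m_1,m_2}$ when
\[
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\le C_{\alpha\beta}\ang{\xi}^{m_1-|\alpha|}\ang{x}^{m_2-|\beta|},
\]
and it is classical when it has compatible homogeneous expansions in $x$ and in $\xi$. The corresponding operators form the class $L^{m_1,m_2}_\cl$. This class is also defined on manifolds with cylindrical ends and, more generally, on asymptotically Euclidean manifolds \cite{BC,CD,Me}; our results hold in the latter generality. The principal symbol has three components: $\sigma_\psi$, homogeneous in $\xi$, $\sigma_e$, homogeneous in $x$, and the corner symbol $\sigma_{\psi e}$, homogeneous in both. If $m_1,m_2>0$, a positive selfadjoint elliptic $A\in L^{m_1,m_2}_\cl$ has discrete spectrum. We denote by $N_A$ its counting function and set $m=\min\{m_1,m_2\}$.

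The leading term of $N_A$ was found by L.~Maniccia and P.~Panarese \cite{MP}, see also F.~Nicola \cite{Ni}. Through the zeta function, U.~Battisti and S.~Coriasco \cite{BC} obtained, for integer orders and some $\delta>0$,
\begin{equation}\label{eq:BC}
N_A(\lambda)=\begin{cases}
C_0^1\lambda^{\frac nm}\log\lambda+C_0^2\lambda^{\frac nm}+O(\lambda^{\frac nm-\delta})&\text{for }m_1=m_2,\\
C_1\lambda^{\frac nm}+O(\lambda^{\frac nm-\delta})&\text{for }m_1\ne m_2.
\end{cases}
\end{equation}
For $m_1<m_2$, S.~Coriasco and L.~Maniccia \cite{CM} reduced the remainder to
\begin{equation}\label{eq:CM}
O(\lambda^{\frac n{m_2}})+O(\lambda^{\frac n{m_1}-\frac1{m_2}}),
\end{equation}
and symmetrically for $m_1>m_2$. For $m_1=m_2$, S.~Coriasco and M.~Doll \cite{CD} reduced it to $O(\lambda^{(n-1)/m}\log\lambda)$, the analogue of H\"ormander's estimate \cite{Ho68}. In the spirit of \cite{DG}, they also proved the three-term formula
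\begin{equation}\label{eq:three}
N_A(\lambda)=C_0^1\lambda^{\frac nm}\log\lambda+C_0^2\lambda^{\frac nm}+C_0^3\lambda^{\frac{n-1}m}\log\lambda+o(\lambda^{\frac{n-1}m}\log\lambda)
\end{equation}
when the periodic orbits of the flow induced on the corner have measure zero. They observed that this hypothesis fails for the model operator $\ang{x}\ang{D}$. As far as we know, these are the best estimates available, cf.\ \cite[Section 4]{CKW}.

Let $n\ge2$. Our first result, Theorem \ref{thm:weyl}, replaces \eqref{eq:CM} by
\begin{equation}\label{eq:new}
N_A(\lambda)=C_1\lambda^{\frac n{m_1}}+C_1'\lambda^{\frac n{m_2}}+O(\lambda^{\frac{n-1}{m_1}})\qquad\text{for }m_1<m_2,
\end{equation}
where the second term carries a factor $\log\lambda$ if $\frac n{m_2}=\frac{n-1}{m_1}$. The case $m_1>m_2$ is symmetric. The exponent of the remainder is smaller than $\frac n{m_1}-\frac1{m_2}$ for all $m_1<m_2$.

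Our main result, Theorem \ref{thm:osc}, describes what is left. Let $N$ be the counting function of $P=A^{1/m}$, let $V$ be its Weyl volume, and put
\begin{equation}\label{eq:R}
\cR(\lambda)=\lambda^{n-1}\ \text{ if }m_1\neq m_2,\qquad \cR(\lambda)=\lambda^{n-1}\log\lambda\ \text{ if }m_1=m_2.
\end{equation}
Then, for every $\varepsilon>0$ and all large $\lambda$,
\begin{equation}\label{eq:osc}
Q(\lambda-\varepsilon)-C\varepsilon\le\frac{N(\lambda)-V(\lambda)}{\cR(\lambda)}\le Q(\lambda+\varepsilon)+C\varepsilon,
\end{equation}
where $Q$ is an explicit integral of sawtooth functions over periodic orbits. Formulae of this type on compact manifolds are due to Yu.~Safarov, see \cite{SV}, and \cite{PP} for the semiclassical setting. For $m_1=m_2$ two new features appear. First, only the orbits of $\sigma_{\psi e}(P)$ which close in phase space contribute; closing on the corner, that is, up to a dilation $(x,\xi)\mapsto(tx,\xi/t)$, is not enough. Second, each orbit is counted with the weight
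\[
w=\Big(1-\frac1{\kappa_1}-\frac1{\kappa_2}\Big)_+,
\]
where $\kappa_1$ and $\kappa_2$ are the orders to which it remains closed for $\sigma_\psi(P)$ and $\sigma_e(P)$, respectively. It follows that \eqref{eq:three} holds if and only if $Q(\lambda)\to0$. In particular, it holds whenever the corner symbol is analytic, hence for all operators on $\R^n$ with polynomial coefficients and $m_1=m_2$.

It is natural to ask whether the logarithm can always be removed from the remainder. Theorem \ref{thm:drift} replaces the last term of \eqref{eq:three} by $O(\lambda^{(n-1)/m})$ under a simple condition on $\sigma_{\psi e}$, which is satisfied by $\ang{x}\ang{D}$ and $(1+|x|^2)(1-\Delta)$. In general the answer is negative, even for Schr\"odinger operators when $n\geq3$. Indeed, Theorem \ref{thm:sharp} shows that each of our remainder estimates is attained, in every dimension $n\ge2$ and for all the orders to which it applies. We do not treat systems or the case $n=1$, and we do not know whether analyticity alone removes the logarithm.

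Several of our tools are borrowed. The decomposition into blocks, each with its own semiclassical parameter, and the use of one direction of time only, follow V.~Ivrii \cite{Iv}. Estimates of the remainder by means of non-returning tubes are developed in \cite{CG}. The use of wave packets in trace formulae goes back to \cite{PU,CRR}. That lower order terms can destroy the clusters of a periodic flow was shown, for the harmonic oscillator, by M.~Doll, O.~Gannot and J.~Wunsch \cite{DGW}.

Section \ref{sec:loc} recalls the semiclassical facts that we need and transfers them to $SG$-operators. Formula \eqref{eq:new} is proved in Section \ref{sec:weyl}, and \eqref{eq:osc} in Section \ref{sec:osc}. Section \ref{sec:drift} deals with the removal of the logarithm, and Section \ref{sec:sharp} contains the examples.

\section{Semiclassical localisation of $SG$-classical operators}\label{sec:loc}

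Let $M$ be the interior of a compact $n$-dimensional manifold with boundary $Y$. The manifolds with cylindrical ends of \cite{BC} are those for which $Y$ is a union of spheres. Outside a compact set we identify $M$ with a half of the cylinder $Z=\R\times Y$, with points $u=(s,y)$, and we let $r\geq1$ be a smooth function equal to $e^s$ there. The $SG$-structure is given by conic charts, in which $r=|x|$. Points of $T^*Z$ are written $z=(u,\eta)$, $\eta=(\tau,\eta')$, so that $\tau=x\cdot\xi$. We measure $|\xi|$ with a metric equal to $dr^2+r^2g_Y$ on the end, and $|\eta|=r|\xi|$. A symbol $a$ is classical of order $(m_1,m_2)$ if and only if $\ang\xi^{-m_1}r^{-m_2}a$ extends smoothly to the compactification of $T^*M$ with boundary defining functions $\ang\xi^{-1}$ and $r^{-1}$, see \cite[Section 1]{BC}.

\begin{Ass}\label{A1}
\begin{enumerate}
\item $n\ge2$ and $A\in L^{m_1,m_2}_\cl(M)$ is scalar, with real $m_1,m_2>0$;
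\item $A$ is elliptic, selfadjoint and strictly positive.
\end{enumerate}
\end{Ass}

These assumptions are in force throughout. The power $P=A^{1/m}$ satisfies them as well \cite{MSS,BC,CD}, and $N_A(\lambda)=N_P(\lambda^{1/m})$. From now on we work with $P$, and $(m_1,m_2)$ denotes its order, so that $\min\{m_1,m_2\}=1$. We write $N=N_P$, $U(t)=e^{-itP}$, $\ell=\log\lambda$, and denote by $\lambda_i,\psi_i$ the eigenvalues and orthonormal eigenfunctions of $P$.

Operators act on half-densities, and in each chart we use Weyl symbols. These agree on overlaps up to terms with both orders lower by two, by the argument of \cite[Theorem 18.1.33]{Ho}. They therefore define a real classical symbol $p$ on $T^*M$, unique modulo $SG^{m_1-2,m_2-2}$. After changing it on a compact set, $p\asymp\ang\xi^{m_1}r^{m_2}$ everywhere. Conversely, we quantise by $\Op(b)=\sum\varphi_\iota\, b^w\varphi_\iota$, where $\sum\varphi_\iota^2=1$ is a classical partition of unity subordinate to the charts. Then $\Op(1)=I$, real symbols give symmetric operators, and $\Tr\Op(b)=(2\pi)^{-n}\int b$. We set
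\[
N_B(\lambda)=\sum_{\lambda_i\le\lambda}(B\psi_i,\psi_i),\qquad V_b(\lambda)=(2\pi)^{-n}\int_{p\le\lambda}b\,dx\,d\xi,\qquad V=V_1.
\]
Finally, $\hat\rho(t)=\int e^{-it\lambda}\rho(\lambda)d\lambda$ and $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$.

We use three standard facts on a closed manifold $X$. Let $\tilde P$ be a selfadjoint $h$-pseudodifferential operator with Weyl symbol $\tilde p+O(h^2)$, $\tilde p\in C_c^\infty(T^*X)$, and let $\Phi_t$ be the Hamiltonian flow of $\tilde p$. Times are bounded.

\begin{enumerate}
\item[(S1)] If $b\in C_c^\infty$ and $\Phi_t(\supp b)\cap\supp b'=\emptyset$, then $\Op_h(b')e^{-it\tilde P/h}\Op_h(b)=O(h^\infty)$ in trace norm. This follows from Egorov's theorem \cite[Chapter 11]{Zw}.

\item[(S2)] Let $B$ have Weyl symbol $b+O(h^2)$, and let $d\tilde p\neq0$ on a compact set containing the support of its full symbol. There is $t_0>0$ such that, for $\rho$ even with $\hat\rho\in C_c^\infty(-t_0,t_0)$, uniformly in $E\in\R$,
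\[
\Tr\big(B\rho_h(E-\tilde P)\big)=\hat\rho(0)\,(2\pi h)^{-n}\frac d{dE}\int_{\tilde p\le E}b+O(h^{2-n}).
\]
A complete expansion is given in \cite[Chapters 10 and 12]{DS}. Its first two coefficients are identified by integrating against test functions $g$, since $\Tr(Bg(\tilde P))=(2\pi h)^{-n}\int b\,g(\tilde p)+O(h^{2-n})$.

\item[(S3)] The wave packet at $z=(u,\eta)$ with profile $f\in\mathcal S(\R^n)$ is, in a chart and up to a cut-off near $u$,
\[
\phi[z,f](u')=h^{-n/4}e^{i\eta\cdot(u'-u)/h}f\big((u'-u)/\sqrt h\big).
\]
Modulo $O(h^\infty)$ in $L^2$ we have $(\tilde P-\tilde p(z))\phi[z,f]=\sqrt h\,\phi[z,f']$ and
\[
e^{-it\tilde P/h}\phi[z,f]=\exp\Big(\frac ih\int_0^t(\eta\cdot\dot u-\tilde p)\,dt'\Big)\,\phi[\Phi_tz,f_t],
\]
with $f'$ and $f_t$ bounded in $\mathcal S$. Moreover $f_t=\mathcal M_tf+O(\sqrt h)$, where $\mathcal M_t$ is a power of $i$ times a metaplectic operator over $d\Phi_t(z)$, and depends continuously on $(z,t,\tilde p)$. For $\R^n$ see \cite[Chapter 4]{CR}. The statement on $X$ follows by subdividing the time interval, since by Taylor's formula a change of chart acts on profiles in the same manner; see also \cite{PU}.
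\end{enumerate}
The constants depend only on finitely many seminorms of the data and on a lower bound for $|d\tilde p|$ in (S2). The statements (S1) and (S2) are linear in $b$, $b'$ and $B$. Hence they remain valid, with errors multiplied by powers of $|\log h|$, when each derivative of $b$ and $b'$ is bounded by a power of $|\log h|$.

\begin{Def}
For $\nu=(j,k)\in[0,\infty)^2$ and $R\geq1$ we define the block
\[
\Omega_\nu(R)=\{|\log r-j|\le R,\ |\log\ang\xi-k|\le R\},
\]
and the numbers $h_\nu=e^{-j-k}$, $\Lambda_\nu=e^{m_1k+m_2j}$, $\delta_\nu=h_\nu\Lambda_\nu\geq1$.
\end{Def}

We fix a partition of unity $\sum_{\nu\in\N^2}c_\nu^2=1$, bounded in $SG^{0,0}$, with $c_\nu$ real and supported in $\Omega_\nu(1)$, and put $B_\nu=\Op(c_\nu^2)$. If $b$ is bounded in $SG^{0,0}$ and supported in $\Omega_\nu(R)$, then $h_\nu^{-K}b$ is bounded in $SG^{K,K}$ for every $K$. Consequently, a product which contains $\Op(b)$ and has vanishing asymptotic expansion is $O(h_\nu^\infty)$ in $L^{-\infty}$. We say that $B$ is \emph{concentrated} in the block $\nu$ if $B=\Op(c)B\Op(c)+O(h_\nu^\infty)$ in trace norm, with a real $c$ bounded in $SG^{0,0}$ and supported in $\Omega_\nu(2)$. This holds for products containing $\Op(b)$ with $\supp b\subset\Omega_\nu(1)$.

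To rescale $\Omega_\nu(R)$, multiply covectors by $h_\nu$ and, if $j$ is large in terms of $R$, translate $s$ by $-j$. In a conic chart this is the substitution $x=e^jx'$, $\xi=e^k\xi'$. The base of the block then lies in a fixed compact piece of $Z$ or of $M$, which we embed in a closed manifold $X$. The $SG$ estimates say exactly that $p/\Lambda_\nu$ is bounded in $C^\infty$ on the rescaled block, uniformly in $\nu$. Let $\chi$ be a cut-off supported in $\Omega_\nu(R)$ and equal to $1$ on $\Omega_\nu(R-1)$. Up to $O(h_\nu^\infty)$, the operators $\Lambda_\nu^{-1}\Op(\chi)P\Op(\chi)$ form a bounded family $\tilde P_\nu$ of $h_\nu$-pseudodifferential operators on $X$, with Weyl symbols $\chi^2p/\Lambda_\nu+O(h_\nu^2)$.

\begin{Lem}\label{lem:loc}
\begin{itemize}
\item[i)] There is $C_0$ such that $C_0^{-1}\le p/\Lambda_\nu\le C_0$ on $\Omega_\nu(1)$ and, for all $K$,
\[
\|B_\nu\psi_i\|\le C_Kh_\nu^K\lambda_i^{-K}\qquad\text{if }\lambda_i/\Lambda_\nu\notin[C_0^{-1},C_0].
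\]
\item[ii)] For bounded $t$, we have $U(t/\delta_\nu)\Op(b)=e^{-it\tilde P_\nu/h_\nu}\Op(b)+O(h_\nu^\infty)$ in trace norm, as long as the trajectories of $p/\delta_\nu$ issuing from $\supp b$ stay in $\Omega_\nu(R-2)$. The same holds for wave packets, in $L^2$.
\end{itemize}
\end{Lem}

\begin{proof}
For $C_0$ large, in i) we have $|p-\lambda_i|\ge c(\Lambda_\nu+\lambda_i)$ near $\supp c_\nu$. The parametrix construction, uniform in $\nu$ and $i$, gives $B_\nu=G(P-\lambda_i)+G'$ with $G'=O(h_\nu^\infty)$ in $L^{-\infty}$. Then $B_\nu\psi_i=\lambda_i^{-K}G'P^K\psi_i$.

For ii), by (S1) we may insert to the left of $e^{-it\tilde P_\nu/h_\nu}\Op(b)$ a cut-off supported in the interior of $\Omega_\nu(R-1)$. The product of $P/\Lambda_\nu-\tilde P_\nu$ with such a cut-off is $O(h_\nu^\infty)$. The claim follows from Duhamel's formula.
\end{proof}

Thus (S1)--(S3) apply to $P$. If $m_1=m_2$, then $\delta_\nu=1$ and the derivatives of $\log r$ and $\log\ang\xi$ along the flow are bounded, so any fixed time is allowed by taking $R$ large. In general a small time is allowed.

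If $j+k$ is large, the differential of $p/\Lambda_\nu$ is bounded from below on the rescaled $\Omega_\nu(2)$. Indeed, $\xi\cdot\partial_\xi p=m_1p\,(1+O(e^{-k}))$ for $k$ large and $x\cdot\partial_xp=m_2p\,(1+O(e^{-j}))$ for $j$ large. So (S2) holds with one $t_0\le1$ for all these blocks.

\begin{Prop}\label{prop:block}
Let $j+k$ be large, and write $h,\Lambda,\delta$ for $h_\nu,\Lambda_\nu,\delta_\nu$.
\begin{itemize}
\item[i)] If $\rho$ is as in \textup{(S2)}, $\hat\rho(0)=1$ and $\lambda\le C\Lambda$, then $\rho_\delta*N_{B_\nu}(\lambda)=V_{c_\nu^2}(\lambda)+O(h^{2-n})$.
\item[ii)] If $c$ is real and supported in $\Omega_\nu(2)$, then, for all $\lambda$,
\[
\sum_i\ang{(\lambda-\lambda_i)/\delta}^{-2}\|\Op(c)\psi_i\|^2\le C\delta\sup V'_{c^2}+O(h^{3-n}).
\]
\item[iii)] If $B$ is concentrated in the block $\nu$, then, for all $\lambda$,
\[
\sum_i\ang{(\lambda-\lambda_i)/\delta}^{-2}|(B\psi_i,\psi_i)|\le C\|B\|h^{1-n}+O(h^\infty).
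\]
\end{itemize}
\end{Prop}

\begin{proof}
If $B$ has symbol $b+O(h^2)$, Lemma \ref{lem:loc} and (S2) give
\[
\rho_\delta*dN_B=\hat\rho(0)V_b'+O(\Lambda^{-1}h^{2-n}).
\]
For i), take $B=B_\nu$ and integrate from $-\Lambda$, where $\rho_\delta*N_B=O(h^\infty)$ because $P>0$. For ii), take $B=\Op(c)^2$, whose symbol is $c^2+O(h^2)$, and $\rho=\rho^+\ge0$ with $\rho^+\geq1$ on $[-1,1]$. This bounds the sum over any interval of length $\delta$, and ii) follows. Finally, $\delta V'_{c^2}=O(h^{1-n})$, and in iii) we may replace $|(B\psi_i,\psi_i)|$ by $\|B\|\|\Op(c)\psi_i\|^2$.
\end{proof}

\section{Weyl formula for arbitrary orders}\label{sec:weyl}

We first expand the volume. Let $\zeta_p(z)=(2\pi)^{-n}\int p^{-z}dx\,d\xi$ for $\operatorname{Re}z>n$.

\begin{Lem}\label{lem:vol}
The function $\zeta_p$ extends meromorphically, with poles at most at $\frac{n-j}{m_1}$ and $\frac{n-k}{m_2}$, $j,k\in\N$, which are simple unless two such points coincide, and at most double. The function $V$ has an asymptotic expansion, which may be differentiated, whose terms of positive order are the residues of $z^{-1}\lambda^z\zeta_p(z)$. In particular $V'=O(\cR)$.
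\end{Lem}

\begin{proof}
A compact part of $T^*M$ contributes an entire function to $\zeta_p$ and a constant to $V(\lambda)$ for large $\lambda$. Near the corner of the compactification, choose the boundary defining functions so that $p=\varrho_1^{-m_1}\varrho_2^{-m_2}$. The symplectic volume is $(\varrho_1\varrho_2)^{-n-1}$ times a smooth density. So this region contributes integrals
\[
\iint_{\varrho_1,\varrho_2>0}\varrho_1^{m_1z-n-1}\varrho_2^{m_2z-n-1}F(\varrho_1,\varrho_2)\,d\varrho_1d\varrho_2,\qquad F\in C_c^\infty(\R^2).
\]
The rest of the boundary contributes similar integrals in one variable. By integration by parts, they have the stated poles and decrease rapidly in vertical strips. Now shift the contour in the Mellin inversion formulae for $V$ and $V'$.
\end{proof}

\begin{Thm}\label{thm:weyl}
Under Assumptions \ref{A1},
\[
N(\lambda)=V(\lambda)+O(\cR(\lambda)),
\]
with $\cR$ given by \eqref{eq:R}. In particular, \eqref{eq:new} holds.
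\end{Thm}

\begin{proof}
Let $\cI_\lambda=\{\nu\in\N^2\colon(2C_0)^{-1}\le\Lambda_\nu/\lambda\le2C_0\}$, and let $\lambda/2\le\lambda'\le2\lambda$. If $\Lambda_\nu<\lambda/(2C_0)$, then $V_{c_\nu^2}(\lambda)=\Tr B_\nu$, and $N_{B_\nu}(\lambda')$ differs from this by $O(h_\nu^\infty\lambda^{-\infty})$, by Lemma \ref{lem:loc}. If $\Lambda_\nu>2C_0\lambda$, then $V_{c_\nu^2}(\lambda)=0$ and $N_{B_\nu}(\lambda')=O(h_\nu^\infty)$. Therefore
\begin{equation}\label{eq:near}
N(\lambda')-V(\lambda)=\sum_{\nu\in\cI_\lambda}\big(N_{B_\nu}(\lambda')-V_{c_\nu^2}(\lambda)\big)+O(\lambda^{-\infty}).
\end{equation}
Fix $\rho^0$ as in (S2), with Fourier transform equal to $1$ on some interval $[-t_1,t_1]$. Let $H$ be the Heaviside function and $f=H-\rho^0*H$, so that $|f(v)|\le C\ang v^{-2}$. Put
\[
\cE_\nu(B)=\sum_if\big((\lambda-\lambda_i)/\delta_\nu\big)(B\psi_i,\psi_i)=N_B(\lambda)-\rho^0_{\delta_\nu}*N_B(\lambda).
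\]
By Proposition \ref{prop:block} i),
\begin{equation}\label{eq:sum}
N(\lambda)-V(\lambda)=\sum_{\nu\in\cI_\lambda}\big(\cE_\nu(B_\nu)+O(h_\nu^{2-n})\big)+O(\lambda^{-\infty}),
\end{equation}
and $\cE_\nu(B_\nu)=O(h_\nu^{1-n})$ by iii). For $\nu\in\cI_\lambda$ we have $h_\nu^{-1}\asymp\lambda/\delta_\nu$. If $m_1=m_2$, then $\delta_\nu=1$ and $\cI_\lambda$ has $O(\ell)$ elements. If $m_1\ne m_2$, then $\delta_\nu=e^{(m_2-1)j}$ or $e^{(m_1-1)k}$, and each value is taken a bounded number of times on $\cI_\lambda$. Since $n\ge2$, in both cases $\sum h_\nu^{1-n}=O(\cR)$.

If $m_1=1<m_2$, the only poles of $\zeta_p$ in $\operatorname{Re}z\geq n-1$ are among $n$, $n-1$ and $n/m_2$. Hence \eqref{eq:new} follows from Lemma \ref{lem:vol}.
\end{proof}

\begin{rem}\label{rem:model}
By Theorem \ref{thm:weyl}, $\Tr P^{-z}-\zeta_p(z)$ is holomorphic for $\operatorname{Re}z>n-1$. So the coefficients of the powers above $\lambda^{n-1}$ are given by the spectral zeta function, as in \cite{BC}. For $p=\ang\xi^{m_1}\ang x^{m_2}$ on $\R^n$,
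\[
\zeta_p(z)=2^{-n}\,\frac{\Gamma(\frac{m_1z-n}2)\,\Gamma(\frac{m_2z-n}2)}{\Gamma(\frac{m_1z}2)\,\Gamma(\frac{m_2z}2)}.
\]
In this case $C_1'\neq0$ whenever the second term of \eqref{eq:new} is of higher order than the remainder. If $m_1=m_2=1$, there is no pole at $n-1$.
\end{rem}

The same proof gives a smoothed version, needed in the next section.

\begin{Lem}\label{lem:smooth}
$\displaystyle\lim_{D\to\infty}\limsup_{\lambda\to\infty}\,\cR(\lambda)^{-1}\,|\rho^0_D*N(\lambda)-V(\lambda)|=0$.
\end{Lem}

\begin{proof}
Convolve \eqref{eq:near} in $\lambda'$. The values outside $[\lambda/2,2\lambda]$ contribute $O(\lambda^{-\infty})$. If $\delta_\nu\le D$, Proposition \ref{prop:block} i) applies to $\rho=\rho^0_{D/\delta_\nu}$, and these blocks give $o(\cR)$ for fixed $D$. If $\delta_\nu>D$, then $|f(v/D)|\le C\ang{v/\delta_\nu}^{-2}$, so the block gives $O(h_\nu^{1-n})$ uniformly in $D$. Such blocks exist only if $m_1\neq m_2$, and their total is $O((\lambda/D)^{n-1})$.
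\end{proof}

\section{Periodic orbits and the oscillating term}\label{sec:osc}

We define a family of Hamiltonians $p_\epsilon$ on a symplectic manifold $\mathcal C$ as follows.
\begin{itemize}
\item[1)] If $m_1=m_2=1$, let $\mathcal C=T^*Z\setminus0$ and
\[
p(s+\sigma,y,\lambda\eta)=\lambda\,p_\epsilon(s,y,\eta),\qquad\epsilon=(\epsilon_1,\epsilon_2)=(e^{-\sigma},e^\sigma/\lambda).
\]
\item[2)] If $m_1=1<m_2$, let $\mathcal C=T^*M\setminus0$ and $p(x,\lambda\xi)=\lambda\,p_\epsilon(x,\xi)$, $\epsilon=1/\lambda$.
\item[3)] If $m_2=1<m_1$, let $\mathcal C=T^*Z$ and $p(s+\ell,y,\lambda\eta)=\lambda\,p_\epsilon(s,y,\eta)$, $\epsilon=1/\lambda$.
\end{itemize}
Since $p$ is classical, $p_\epsilon$ is smooth up to $\epsilon=0$ on compact subsets of $\mathcal C$. The limit $p_0$ is $\sigma_{\psi e}(P)$, $\sigma_\psi(P)$ and $\sigma_e(P)$, respectively. In case 1), $p_0$ is invariant under translations in $s$, while $p_{(\epsilon_1,0)}$ and $p_{(0,\epsilon_2)}$ are translates of $\sigma_\psi(P)$ and $\sigma_e(P)$.

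Let $Ez$ be obtained from $z$ by multiplying the covector by $E>0$ and, in case 3), translating $s$ by $\log E$. Then $p_0(Ez)=Ep_0(z)$. In case 1), let $\Sigma=\{p_0=1,\,s=0\}$, with the measure $\mu$ for which the symplectic volume is $E^{n-1}dE\,ds\,d\mu$. In the other cases, let $\Sigma=\{p_0=1\}$, with the volume written as $E^{n-1}dE\,d\mu$.

We denote by $\Phi^\epsilon_t$ the flow of $p_\epsilon$ on $\mathcal C$, and $\Phi_t=\Phi_t^0$. Let $\Pi\subset\Sigma$ be the set of periodic points of $\Phi_t$, and $T=T(z)$ the minimal period. In case 1) we do not pass to the quotient by translations. Here $\Sigma$ is compact and $T$ is bounded from below.

In cases 2) and 3), put $\delta(z)=r^{m_2-1}$ and $\ang\xi^{m_1-1}$, respectively. On $\Sigma$, the field $H_{p_0}$ is $\delta$ times a field which is uniformly smooth and bounded from below in the rescaled blocks. So $1/T\le C\delta$ and $|H_{p_0}\log\delta|\le C\delta$. Moreover $\mu\{D\le\delta\le2D\}=O(D^{-n})$, so $\delta$ is integrable. By the invariance of $\mu$, for almost every $z$ the function $\delta(\Phi_tz)$ is integrable on the bounded parts of its interval of existence. Hence $\log\delta$ stays bounded there, and almost every trajectory is complete. In all cases, $\mu(\Sigma)$ and $\int_\Pi T^{-1}d\mu$ are finite.

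If $z=(u,\eta)$ and $\Phi^\epsilon_tz=(u_t,\eta_t)$ lie in the same chart, we define the action of the orbit, closed by a segment:
\[
S(z,t,\epsilon)=\int_0^t(\eta\cdot\dot u-p_\epsilon)\,dt'+\tfrac12(\eta+\eta_t)\cdot(u-u_t).
\]
On $Z$ we use charts formed by $s$ and coordinates on $Y$. The first variation of the action is
\begin{equation}\label{eq:var}
d_zS=(\eta_t-\eta)\cdot d\,\frac{u+u_t}2-(u_t-u)\cdot d\,\frac{\eta+\eta_t}2 .
\end{equation}
For $z\in\Pi$, Euler's identity gives $S(z,T,0)=0$. In case 1), we let $\kappa_1(z),\kappa_2(z)\in\{1,2,\dots,\infty\}$ be the orders of vanishing at the origin of the displacement
\[
d(z,\epsilon)=\Phi_T^\epsilon z-z
\]
along the $\epsilon_1$-axis and the $\epsilon_2$-axis, respectively.

\begin{Lem}\label{lem:ae}
For almost every $z\in\Pi$ we have $d\Phi_T(z)=I$. In case 1), for almost every $z\in\Pi$, both $S(z,T,\epsilon)$ and the $\tau$-component of $d(z,\epsilon)$ vanish to order exactly $\kappa_i$ along the $\epsilon_i$-axis, $i=1,2$.
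\end{Lem}

\begin{proof}
The first claim is as in \cite[Chapter 1]{SV}. The statements are invariant under $z\mapsto Ez$ and, in case 1), under translations. So we may prove them for almost every periodic point of $\mathcal C$. We use that the differential of a smooth function vanishes at almost every zero of the function.

Near a periodic pair $(z,t)$, choose a function $F$ with $H_{p_0}F\neq0$, and solve $F(\Phi_tz)=F(z)$ for $t$. This shows that the periodic pairs are covered by countably many graphs $t=\mathsf t(z)$ of smooth functions. At almost every zero of $\Phi_{\mathsf t(z)}z-z$ we get $d\Phi_T=I-H_{p_0}\otimes d\mathsf t$. Since this map is symplectic, $d\mathsf t$ is a multiple of $dp_0$. Since it fixes the generator of $z\mapsto Ez$, on which $dp_0\neq0$, we obtain $d\mathsf t=0$ and $d\Phi_T=I$.

In case 1), let $S_l(z,t)$, $l\geq1$, be the coefficient of $\epsilon_1^l$ in $S(z,t,(\epsilon_1,0))$. At almost every zero of $S_l(z,\mathsf t(z))$ with $d\mathsf t=0$ we have $d_zS_l=0$. Conversely, translating $s$ by $\sigma$ amounts to replacing $\epsilon_1$ by $e^{-\sigma}\epsilon_1$. Hence $\partial_sS_l=-lS_l$, and $d_zS_l=0$ implies $S_l=0$. So $S$ and $d_zS$ vanish to the same order, and by \eqref{eq:var} this order is $\kappa_1$. If $\kappa_1<\infty$, again by \eqref{eq:var}, the coefficient of $\epsilon_1^{\kappa_1}$ in $\tau_T-\tau$ is $\partial_sS_{\kappa_1}=-\kappa_1S_{\kappa_1}\neq0$. The argument for $\epsilon_2$ is the same, with the opposite sign.
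\end{proof}

Where $d\Phi_T=I$, the operator $\mathcal M_T$ of (S3) is a scalar $e^{i\beta}$, with $\beta\in\frac\pi2\mathbb Z$. This is the Maslov factor of the orbit.

\begin{Def}\label{def:Q}
For almost every $z\in\Pi$ we set
\begin{align*}
w&=(1-1/\kappa_1-1/\kappa_2)_+, & q&=\beta+\partial_{\epsilon_1}\partial_{\epsilon_2}S(z,T,0)&&\text{in case 1)},\\
w&=1, & q&=\beta+\partial_\epsilon S(z,T,0)&&\text{in cases 2) and 3)}.
\end{align*}
With $\{\cdot\}$ the fractional part, the \emph{oscillating term} is
\[
Q(\lambda)=(2\pi)^{-n}\int_\Pi w\,\frac{2\pi}T\Big(\frac12-\Big\{\frac{\lambda T+q}{2\pi}\Big\}\Big)d\mu .
\]
\end{Def}

A change of chart modifies $S$ by $O(|d|^2)$. If $w>0$ in case 1), then $\kappa_1,\kappa_2\geq2$ and $d=O(|\epsilon|^2)$. So $Q$ does not depend on the charts. It is bounded, and $Q(\lambda)+(2\pi)^{-n}\mu(\Sigma)\lambda$ is non-decreasing.

\begin{Prop}\label{prop:trace}
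For every $\rho$ with $\hat\rho\in C_c^\infty(\R)$, as $\lambda\to+\infty$,
\[
\frac{\rho*dN(\lambda)}{\cR(\lambda)}=(2\pi)^{-n}\Big[\hat\rho(0)\mu(\Sigma)+\int_\Pi w\sum_{l\neq0}\hat\rho(lT)\,e^{il(\lambda T+q)}d\mu\Big]+o(1).
\]
\end{Prop}

\begin{proof}
Put $h=1/\lambda$ and multiply all covectors by $h$. In the first four steps $m_1=m_2=1$. Near $s=\sigma$ we apply Lemma \ref{lem:loc} with $\nu=(\sigma,\ell-\sigma)$, so that $hP$ has symbol $p_\epsilon$.

\smallskip
\noindent 1) \emph{Reduction to wave packets.}
Let $\phi_z$ be the wave packet with profile $f_0=\pi^{-n/4}e^{-|\cdot|^2/2}$. Choose $g\in C_c^\infty(0,1)$, with $0\le g\le1$ and $g=1$ on $[\theta_0,1-\theta_0]$. Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on a large interval, and set
\[
G=(2\pi h)^{-n}\int g(s/\ell)\,\chi(p_0(z))\,(\,\cdot\,,\phi_z)\phi_z\,dz .
\]
Here a sum over charts of $Y$, weighted by a partition of unity, is understood. It plays no role below. The operator $G$ is bounded and $h$-pseudodifferential, with principal symbol $g\chi$. Thus $\|B_\nu(I-G)\|=O(h)$ for all but $O(1+\theta_0\ell)$ of the $\nu\in\cI_\lambda$. By Lemma \ref{lem:loc} i) and Proposition \ref{prop:block} iii),
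\begin{equation}\label{eq:G}
\rho*dN(\lambda)=\Tr\big(G\rho(\lambda-P)\big)+O\big(\lambda^{n-1}(1+\theta_0\ell)\big).
\end{equation}
Write $z$ as the translate of $Ez'$ by $\sigma=\theta\ell$, with $z'\in\Sigma$. Then $\epsilon=(\lambda^{-\theta},\lambda^{\theta-1})\to0$. Replace $E$ by the variable $\omega$ defined by $p_\epsilon(Ez')=1+\sqrt h\,\omega$. We obtain
\begin{equation}\label{eq:int}
\frac{\Tr(G\rho(\lambda-P))}{\cR(\lambda)}=(2\pi)^{-n}\int_\Sigma\int_\R\int_0^1g(\theta)\,J\,W\,d\theta\,d\omega\,d\mu(z'),
\end{equation}
where $J$ is bounded and tends pointwise to $1$, and $W=h^{-1/2}(\rho(\lambda-P)\phi_z,\phi_z)$.

\smallskip
\noindent 2) \emph{A uniform bound.}
The inner product of wave packets at $z_1$ and $z_2$, with bounded profiles, is $O(\ang{\dist(z_1,z_2)/\sqrt h}^{-\infty})$. Let $\phi,\phi'$ be such packets at $z$. Since $H_{p_0}\neq0$, (S3) gives $|(U(t)\phi,\phi)|\le C\ang{t/\sqrt h}^{-2}$ for small $t$. Hence $(\rho^+(\lambda'-P)\phi,\phi)\le C\sqrt h$ for all $\lambda'$, if $\rho^+\geq0$ has Fourier transform with small support. Summing translates of $\rho^+$ and using the Cauchy--Schwarz inequality, we get
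\[
|(\tilde\rho(\lambda-P)\phi,\phi')|\le C\sqrt h\qquad\text{for every }\tilde\rho\in\mathcal S(\R).
\]
By (S3), $\omega\phi_z=\sqrt h\,(P-\lambda)\phi_z-\phi'+O(h^\infty)$ for some packet $\phi'$. Inserting this in both arguments of $W$ gives $|W|\le C\ang\omega^{-2}$. By dominated convergence, it suffices to study the integral in $\theta$ in \eqref{eq:int} for fixed $\omega$ and almost every fixed $z'$. Note that $E\to1$.

\smallskip
\noindent 3) \emph{Small times.}
Let $F(t)=e^{it\lambda}(U(t)\phi_z,\phi_z)$. Then
\begin{equation}\label{eq:F}
W=\frac1{2\pi\sqrt h}\int\hat\rho(t)F(t)\,dt,\qquad |F(t)|\le C_K\big\langle\dist(\Phi^\epsilon_tz,z)/\sqrt h\big\rangle^{-K}.
\end{equation}
Suppose that the profile $f_t$ in (S3) tends to $e^{i\beta_0}f_0$. A Gaussian integral then gives
\begin{equation}\label{eq:overlap}
(U(t)\phi_z,\phi_z)=\exp\Big(i\beta_0+\frac ihS(z,t,\epsilon)-\frac{|\Phi_t^\epsilon z-z|^2}{4h}\Big)+o(1).
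\end{equation}
For $t\to0$ we have $\beta_0=0$ and $S=-tp_\epsilon(z)+O(t^3)$. Therefore
\[
F(\sqrt h\,v)\to e^{-iv\omega}F_0(v),\qquad F_0(v)=\exp\big(-v^2|H_{p_0}(z')|^2/4\big).
\]
So a neighbourhood of $t=0$ contributes $\frac1{2\pi}\hat\rho(0)\hat F_0(\omega)+o(1)$ to $W$, and $\frac1{2\pi}\int\hat F_0=1$. By \eqref{eq:F}, nothing else contributes if $z'\notin\Pi$. If $z'\in\Pi$, only neighbourhoods of the times $lT$ remain.

\smallskip
\noindent 4) \emph{Periodic points.}
Let $z'\in\Pi$ be as in Lemma \ref{lem:ae}. We have $p_\epsilon(Ez')=Ep_{\epsilon'}(z')$, with $\epsilon'=(\epsilon_1,\epsilon_2/E)$. So the displacement $d$ at $z$ is the dilate of $d(z',\epsilon')$, and
\[
\alpha:=\beta+\frac1hS(Ez',T,\epsilon)=\beta+\frac{S(z',T,\epsilon')}{\epsilon_1'\epsilon_2'}.
\]
A smooth function of $\epsilon$ vanishing at $0$ is the sum of its restrictions to the two axes and of $\epsilon_1\epsilon_2=h$ times a smooth function. By Lemma \ref{lem:ae},
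\begin{equation}\label{eq:alpha}
\alpha=\beta+\lambda\epsilon_1^{\kappa_1}U_1+\lambda\epsilon_2^{\kappa_2}U_2+U_3,\qquad |d|\le C(\epsilon_1^{\kappa_1}+\epsilon_2^{\kappa_2}+h).
\end{equation}
Here the $U_i$ are smooth functions of $(\epsilon,\sqrt h\,\omega)$, $U_3(0)=q-\beta$, and $U_i(0)\neq0$ if $\kappa_i<\infty$. An infinite $\kappa_i$ stands for an arbitrarily large integer. Put $a(\theta)=\min\{\kappa_1\theta,\kappa_2(1-\theta)\}$. We discard the finitely many $\theta$ for which $a\in\{\frac12,1\}$ or $\kappa_1\theta=\kappa_2(1-\theta)<\infty$.

Suppose first that $a<\frac12$. By Lemma \ref{lem:ae}, both $d$ and its $\tau$-component are of size $\lambda^{-a}$. Since $d\Phi_T=I$, for small $t$
\[
\Phi^\epsilon_{lT+t}z-z=l\,d+tH_{p_0}(z')+o(|d|+|t|).
\]
The $\tau$-component of $H_{p_0}$ vanishes. So for $l\neq0$ the length of this vector is at least $c\lambda^{-a}$, and by \eqref{eq:F} the time $lT$ does not contribute.

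Suppose now that $a>\frac12$. Then $d=o(\sqrt h)$, and \eqref{eq:overlap} gives $(U(T)\phi_z,\phi_z)=e^{i\alpha}+o(1)$. As $\|\phi_z\|\to1$, this means that $U(T)\phi_z=e^{i\alpha}\phi_z+o(1)$. Iterating,
\[
F(lT+\sqrt h\,v)=e^{il(\lambda T+\alpha)}F(\sqrt h\,v)+o(1),
\]
and the left-hand side is $O(\ang v^{-2})$ by \eqref{eq:F}. Thus
\begin{equation}\label{eq:W}
W=\frac{\hat F_0(\omega)}{2\pi}\sum_{l\in\mathbb Z}\hat\rho(lT)\,e^{il(\lambda T+\alpha)}+o(1).
\end{equation}
Consider a compact interval of admissible $\theta$ on which $\frac12<a<1$. Since $\partial_\sigma$ acts as $-\epsilon_1\partial_{\epsilon_1}+\epsilon_2\partial_{\epsilon_2}$, \eqref{eq:alpha} gives $|\partial_\sigma\alpha|\asymp\lambda^{1-a}$ and $\partial_\sigma^2\alpha=O(\lambda^{1-a})$. One integration by parts shows that $\int g\,e^{il\alpha}d\theta\to0$ on this interval, for $l\neq0$.

Finally, if $a>1$, then $\alpha\to q$. This happens exactly for $1/\kappa_1<\theta<1-1/\kappa_2$, an interval of length $w$. We insert these limits in \eqref{eq:int} and let $\theta_0\to0$ in \eqref{eq:G}. This proves the claim for $m_1=m_2$.

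\smallskip
\noindent 5) \emph{Unequal orders.}
We use $\nu=(0,\ell)$ in case 2) and $\nu=(\ell,0)$ in case 3), so that $hP$ has symbol $p_\epsilon$ with $\epsilon=h$. In the definition of $G$ we take for $g$ a compactly supported cut-off on $\Sigma$, extended with degree $0$, equal to $1$ near the blocks of $\cI_\lambda$ with $\delta_\nu\le D$. Since $|\rho(v)|\le C\ang{v/\delta_\nu}^{-2}$, the error in \eqref{eq:G} becomes $O((\lambda/D)^{n-1})+o(\lambda^{n-1})$.

Formula \eqref{eq:int} holds without the integral in $\theta$, and step 2) is unchanged. Step 3) applies to every $z'$ with a complete trajectory, hence almost everywhere. For almost every $z'\in\Pi$, the point $Ez'$ is $T$-periodic for $p_0$ and $d\Phi_T(z')=I$. So $d=O(h)$, $\alpha\to q$, and \eqref{eq:W} holds. We conclude by letting $D\to\infty$, since $\sum_{l\neq0}|\hat\rho(lT)|\le C/T$ is integrable on $\Pi$.
\end{proof}

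\begin{Thm}\label{thm:osc}
Under Assumptions \ref{A1}, there is $C$ such that, for every $\varepsilon>0$ and all sufficiently large $\lambda$,
\[
Q(\lambda-\varepsilon)-C\varepsilon\le\frac{N(\lambda)-V(\lambda)}{\cR(\lambda)}\le Q(\lambda+\varepsilon)+C\varepsilon .
\]
In particular, $N=V+o(\cR)$ if and only if $Q(\lambda)\to0$ as $\lambda\to+\infty$.
\end{Thm}

\begin{proof}
Let $\rho\geq0$ be even, with $\hat\rho\in C_c^\infty$ and $\hat\rho(0)=1$. Then $\rho-\rho^0_D=\rho_1'$, where $\hat\rho_1\in C_c^\infty$ and $\hat\rho_1(0)=0$. The sawtooth in Definition \ref{def:Q} has the Fourier series
\[
\frac{2\pi}T\Big(\frac12-\Big\{\frac{\lambda T+q}{2\pi}\Big\}\Big)=\sum_{l\neq0}\frac{e^{il(\lambda T+q)}}{ilT}.
\]
Hence Proposition \ref{prop:trace}, applied to $\rho_1$, gives
\[
\rho*N-\rho^0_D*N=\rho_1*dN=\cR\,\big(\rho*Q-\rho^0_D*Q+o(1)\big).
\]
Only the orbits with $T<t_0/D$ contribute to $\rho^0_D*Q$, which therefore tends uniformly to $0$ as $D\to\infty$. By Lemma \ref{lem:smooth},
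\begin{equation}\label{eq:conv}
\rho*N=V+\cR\,(\rho*Q+o(1)).
\end{equation}
Theorem \ref{thm:weyl} and Lemma \ref{lem:vol} imply $|N(\lambda+v)-N(\lambda)|\le C\cR(\lambda)\ang v^{n+1}$. Choose $\rho$ so concentrated that $\int_{|v|>\varepsilon/2}\rho(v)\ang v^{n+1}dv\le\varepsilon$. The functions $N$ and $Q+C\lambda$ are non-decreasing, and $Q$ is bounded. So
\[
N(\lambda)\le\rho*N(\lambda+\tfrac\varepsilon2)+C\varepsilon\cR(\lambda),\qquad\rho*Q(\lambda+\tfrac\varepsilon2)\le Q(\lambda+\varepsilon)+C\varepsilon .
\]
Together with \eqref{eq:conv} and $V'=O(\cR)$, this gives the upper bound. The lower bound is symmetric. The last assertion follows because $\varepsilon$ is arbitrary.
\end{proof}

If $\mu(\Pi)=0$, then $N=V+o(\cR)$, for all orders. For $m_1=m_2$ this contains the theorem of Coriasco and Doll, since the points of $\Pi$ are periodic for the flow on the corner. The next result needs no dynamical hypothesis.

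\begin{Cor}\label{cor:an}
If $m_1=m_2$ and the corner symbol is real analytic, then \eqref{eq:three} holds. This applies to every operator on $\R^n$ with polynomial coefficients which satisfies Assumptions \ref{A1} with $m_1=m_2$.
\end{Cor}

\begin{proof}
Suppose that $\mu(\Pi)>0$. In the proof of Lemma \ref{lem:ae} the functions $\mathsf t$ can be taken analytic, with connected domains. One of them gives the period, and satisfies $d\mathsf t=0$, on a set of positive measure. It is then a constant $T$, and by analyticity $\Phi_T$ is the identity on a connected component of $\mathcal C$.

The function $\tau/p_0$ is invariant under translations and dilations, so it attains a maximum $c>0$ on this component. The maximum points form a translation invariant set, on which $d\tau=c\,dp_0$, that is, $H_{p_0}=c^{-1}\partial_s$. Their orbits are not periodic, a contradiction. Hence $\mu(\Pi)=0$ and $Q=0$.
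\end{proof}

\section{Weyl formula without logarithmic loss}\label{sec:drift}

We now consider corner symbols whose flow drifts along the cylinder in the direction given by the sign of $\tau$.

\begin{Ass}\label{A2}
\begin{enumerate}
\item Assumptions \ref{A1} hold, with $m_1=m_2$;
\item there is $c>0$ such that $\tau\,\partial_\tau p_0\geq c\,\tau^2$ on $\Sigma$.
\end{enumerate}
\end{Ass}

The second condition holds for $p_0=(\tau^2+|\eta'|^2)^{1/2}$, whatever the metric $g_Y$. On $\R^n$ this includes $p_0=|x||\xi|$.

\begin{Thm}\label{thm:drift}
Under Assumptions \ref{A2},
\[
N(\lambda)=V(\lambda)+O(\lambda^{n-1}).
\]
Equivalently, \eqref{eq:three} holds with remainder $O(\lambda^{(n-1)/m})$.
\end{Thm}

\begin{proof}
We divide all covectors by $\lambda$, put $\mathsf p=p/\lambda$, and denote its flow by $\Psi_t$. Distances on $T^*Z$ refer to a translation invariant metric. For $\nu\in\cI_\lambda$ we have $j+k=\ell+O(1)$. Let
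\[
\gamma_\nu=\ell^{-1}+K'e^{-\min\{j,k\}/2},
\]
with a large constant $K'$. Since $\sum_{\cI_\lambda}\gamma_\nu=O(1)$, by \eqref{eq:sum} it is enough to show that
\begin{equation}\label{eq:goal}
\cE_\nu(B_\nu)=O(\gamma_\nu\lambda^{n-1}).
\end{equation}
By Proposition \ref{prop:block} iii), we may assume that $\gamma_\nu$ is small.

\smallskip
\noindent 1) \emph{Splitting of the block.}
Write $c_\nu^2=b_0^2+\sum_\alpha b_\alpha^2$, where $b_0$ is supported in $|\tau|\le2\gamma_\nu$, and each $b_\alpha$ is supported in a subset of $|\tau|\geq\gamma_\nu$ of diameter at most $\ell^{-3}$. The number of terms, and each derivative of each term, can be bounded by a power of $\ell$. Then
\[
B_\nu=\Op(b_0)^2+G+O(\lambda^{-1}\ell^C),\qquad G=\sum_\alpha\Op(b_\alpha)^2\geq0,\qquad\|G\|\le C.
\]
The error contributes $O(\lambda^{n-2}\ell^C)$ to $\cE_\nu$, by Proposition \ref{prop:block} iii). Near $\tau=0$ the differentials of $\tau$ and $\mathsf p$ are uniformly independent, by homogeneity. Hence $V'_{b_0^2}=O(\gamma_\nu\lambda^{n-1})$, and $\Op(b_0)^2$ satisfies \eqref{eq:goal} by Proposition \ref{prop:block} ii). It remains to treat $G$.

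\smallskip
\noindent 2) \emph{The drift.}
Suppose that $j\le k$ and that $\tau>0$ on $\Gamma_0=\supp b_\alpha$. Put $\tilde\tau=\tau-Ke^{-s/2}$, and consider the region
\[
\tilde\tau\geq0,\qquad s\le3\ell/4,\qquad\mathsf p\asymp1.
\]
There $\mathsf p-p_0=O(e^{-s}+\lambda^{-1/4})$, with all derivatives. Along the flow, $\dot s=\partial_\tau\mathsf p$ and $\dot\tau=-\partial_s\mathsf p$, while $\partial_sp_0=0$. For $K$ large, Assumptions \ref{A2} give
\[
\dot s\geq c\tilde\tau+\tfrac12cKe^{-s/2}-C\lambda^{-1/4},\qquad
\frac{d\tilde\tau}{dt}\geq\big(\tfrac14cK^2-C\big)e^{-s}-C'\lambda^{-1/4}\geq-C'\lambda^{-1/4}.
\]
For $K'$ large, $\tilde\tau\geq1/\ell$ on $\Gamma_0$.

Let $\Gamma_{l+1}$ be the closed $\ell^{-3}$-neighbourhood of $\Psi_{t_1}(\Gamma_l)$, where $t_1$ is as in the proof of Theorem \ref{thm:weyl}. At each step $\tilde\tau$ decreases by at most $O(\ell^{-3})$, $\mathsf p$ changes by $O(\ell^{-3})$, and $s$ increases by at most a constant. Let $T_*=c_1\ell$, with $c_1$ small. By induction, for $lt_1\le T_*$ the set $\Gamma_l$ lies in the above region, and on it
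\[
\tilde\tau\geq\frac1{2\ell},\qquad s\le\frac{2\ell}3,\qquad s\geq\min_{\Gamma_0}s+\frac{c_2\,l}\ell .
\]
In particular, $\Psi_{t'}(\Gamma_l)$ is disjoint from $\Gamma_0$ for $l\geq1$ and $0\le t'\le t_1$.

\smallskip
\noindent 3) \emph{The trace at long times.}
Let $X_0=\Op(b_\alpha)$. For $l\geq1$ let $X_l=\Op(\chi_l)$, where $0\le\chi_l\le1$ is supported in $\Gamma_l$, equals $1$ near $\Psi_{t_1}(\Gamma_{l-1})$, and has derivatives bounded by powers of $\ell$. Apply (S1) and Lemma \ref{lem:loc} in each of the $O(\ell)$ blocks involved. Uniformly in $l$, this gives
\[
(I-X_{l+1})U(t_1)X_l=O(\lambda^{-\infty}),\qquad X_0U(t')X_l=O(\lambda^{-\infty})\quad(l\geq1).
\]
The $X_l$ are uniformly bounded, so a product of $O(\ell)$ of them has norm $O(\lambda^C)$. Therefore
\[
U(lt_1)X_0=X_lU(t_1)X_{l-1}\cdots U(t_1)X_0+O(\lambda^{-\infty})
\]
in trace norm, and $\Tr(X_0U(t)X_0)=O(\lambda^{-\infty})$ for $t_1\le t\le T_*$. The same holds for $-t$, by complex conjugation.

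If $\tau<0$ on $\Gamma_0$, we replace $\tau$ by $-\tau$ and run the flow backwards. If $j>k$, we replace $s$ by $\ell-s$ and use the direction of time in which $s$ decreases. Summing over $\alpha$,
\begin{equation}\label{eq:long}
\Tr(GU(t))=O(\lambda^{-\infty})\qquad\text{for }t_1\le|t|\le T_*.
\end{equation}

\smallskip
\noindent 4) \emph{Conclusion.}
Let $\rho^+$ be as in the proof of Proposition \ref{prop:block}, and $\varphi=\rho^+(T_*\,\cdot)$. By \eqref{eq:long} and Proposition \ref{prop:block} iii), uniformly on $\R$,
\[
\varphi*dN_G=\varphi*\rho^0*dN_G+O(\lambda^{-\infty})=O(\lambda^{n-1}/T_*).
\]
So the positive measure $dN_G$ gives mass $O(\lambda^{n-1}/T_*)$ to every interval of length $1/T_*$. The Fourier transform of $f-f(T_*\,\cdot)$ is bounded and supported in $t_1\le|t|\le T_*$. Using \eqref{eq:long} once more,
\[
\cE_\nu(G)=f(T_*\,\cdot)*dN_G(\lambda)+O(\lambda^{-\infty})=O(\lambda^{n-1}/\ell),
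\]
which proves \eqref{eq:goal}.
\end{proof}

\begin{rem}
The operator $(1+|x|^2)(1-\Delta)$ has the same eigenvalues as $\ang x(1-\Delta)\ang x$, whose square root has symbol $p=\ang x\ang\xi$. By Remark \ref{rem:model}, its counting function is
\[
C_0^1\lambda^{\frac n2}\log\lambda+C_0^2\lambda^{\frac n2}+O(\lambda^{\frac{n-1}2}).
\]
In the same way, the remainder for $\ang x\ang D$ is $O(\lambda^{n-1})$. In \cite{CD} both remainders carry a factor $\log\lambda$.
\end{rem}

\section{Sharpness of the remainder estimates}\label{sec:sharp}

We say that $P$ has \emph{clusters of size} $\cR_0$ if there are $c_0>0$ and a sequence $\lambda^{(l)}\to\infty$ such that, for every $\varepsilon>0$ and all large $l$,
\[
N(\lambda^{(l)}+\varepsilon)-N(\lambda^{(l)}-\varepsilon)\geq c_0\,\cR_0(\lambda^{(l)}).
\]
For $\cR_0=\lambda^{n-1}$ or $\lambda^{n-1}\log\lambda$, this excludes $N=\tilde V+o(\cR_0)$ for every function $\tilde V$ with $\tilde V'=O(\cR_0)$. So the remainder cannot be improved by adding further terms to the expansion.

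\begin{Thm}\label{thm:sharp}
Let $M=\R^n$, $n\geq2$.
\begin{itemize}
\item[i)] There is $P$ of order $(1,1)$ with clusters of size $\lambda^{n-1}\log\lambda$. If $n\geq3$, one can take $P^2=-\Delta_g+r^2$, where $g$ is a Riemannian metric which is invariant under translations in $s$ on the end.
\item[ii)] For every $(m_1,m_2)$ with $\min\{m_1,m_2\}=1$ there is $P$ of that order with clusters of size $\lambda^{n-1}$. If $m_1=m_2$, it can be chosen to satisfy Assumptions \ref{A2}.
\end{itemize}
Hence Theorems \ref{thm:weyl} and \ref{thm:drift} are optimal.
\end{Thm}

\begin{proof}
Suppose that $T$, $q$ and $w>0$ are constant on a subset of $\Pi$ of positive measure. All the sawtooth functions in $Q$ jump upwards, so $Q$ has jumps bounded from below along an arithmetic progression. By Theorem \ref{thm:osc}, $P$ then has clusters of size $\cR$. Recall also that $\beta$ takes only four values modulo $2\pi$.

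\smallskip
\noindent 1) \emph{A family of order $(1,1)$.}
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $[0,1]$, positive on $(1,\infty)$, and equal to $1$ near infinity. On $T^*(\R\times\Sph^{n-1})\setminus0$ put
\[
p_0=\big(|\eta'|^2+\tau^2\chi(\tau^2/|\eta'|^2)\big)^{1/2}.
\]
Its flow preserves $\tau$ and $|\eta'|$. If $|\tau|>|\eta'|$, then $\dot s$ is a non-zero constant. If $|\tau|\le|\eta'|$, the flow is the geodesic flow of the sphere. So $\Pi=\Sigma\cap\{|\tau|\le|\eta'|\}$ and $T=2\pi$.

Given integers $a_1,a_2\geq1$, choose a positive elliptic classical symbol with
\[
p=p_0\,(1+r^{-a_1}+|\xi|^{-a_2})\qquad\text{for $r$ and $|\xi|$ large}.
\]
Let $P$ be $\Op(p)$, made positive by a smoothing perturbation of finite rank. Then
\[
p_\epsilon=p_0\,\big(1+\epsilon_1^{a_1}e^{-a_1s}+\epsilon_2^{a_2}e^{a_2s}|\eta|^{-a_2}\big).
\]
The displacement is $O(\epsilon_1^{a_1}+\epsilon_2^{a_2})$. Its $\tau$-component $-\int_0^T\partial_sp_\epsilon\,dt$ shows that $\kappa_i=a_i$. If $1/a_1+1/a_2<1$, then $w>0$ and $p_\epsilon=p_0+O(\epsilon_1^2+\epsilon_2^2)$, so $q=\beta$. This gives clusters of size $\lambda^{n-1}\log\lambda$.

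\smallskip
\noindent 2) \emph{A Schr\"odinger operator.}
Let $n\geq3$. On $\Sph^n\subset\R^{n+1}$ consider the great circle $\gamma(t)=(\cos t,\sin t,0,\dots,0)$ and the Killing field
\[
\mathcal K=x_1\partial_3-x_3\partial_1+x_2\partial_4-x_4\partial_2 .
\]
Along $\gamma$, $\mathcal K$ is a unit normal field. The orthogonal complement of $\dot\gamma$ and $\mathcal K$ is a trivial bundle, framed by $(0,0,-\sin t,\cos t,0,\dots,0)$ and the last $n-3$ coordinate vectors. Hence $\gamma$ lies in a hypersurface $\mathcal U$ transversal to $\mathcal K$ and diffeomorphic to the product of a circle and an $(n-2)$-ball.

The map $\R\times\mathcal U\to\Sph^n$, $(s,y)\mapsto e^{s\mathcal K}y$, is a local diffeomorphism, injective near $\{0\}\times\gamma$. The pull-back of the round metric is invariant under translations in $s$, and all its geodesics close to $\{0\}\times\gamma$ are closed, of length $2\pi$. Embed $\mathcal U$ in $\Sph^{n-1}$. After shrinking $\mathcal U$, extend this metric to a translation invariant metric on $\R\times\Sph^{n-1}$, and let $g$ be a metric on $\R^n$ equal to it on the end.

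Then $A=-\Delta_g+r^2$ is elliptic in $L^{2,2}_\cl$, and $P=A^{1/2}$ has $p_\epsilon=(|\eta|_g^2+\epsilon_2^2e^{2s})^{1/2}$. On an open subset of $\Sigma$ we get $T=2\pi$, $\kappa_1=\infty$, $\kappa_2=2$, $w=\frac12$ and $q=\beta$. This completes the proof of i).

\smallskip
\noindent 3) \emph{Clusters of size $\lambda^{n-1}$.}
Conjugating by the Fourier transform, we may assume $m_1=1$. The band $\{x_1^2+x_2^2>1/2\}$ of $\Sph^n$ is the product of a circle and a ball, and we identify it with a bounded open subset of $\R^n$. Let $\chi$ be compactly supported in the band and equal to $1$ where $x_1^2+x_2^2\geq0.6$, and let $\chi^2+\tilde\chi^2=1$ with $\tilde\chi$ smooth. Put
\[
P=\chi\big(-\Delta_{\Sph^n}+\tfrac{(n-1)^2}4\big)^{1/2}\chi+\tilde\chi\,\ang x^{m_2/2}\ang D\ang x^{m_2/2}\,\tilde\chi .
\]
This operator satisfies Assumptions \ref{A1}, and also \ref{A2} if $m_2=1$.

Let $\mathcal H_l$ be spanned by the spherical harmonics of degree $l$ whose frequency $k$ under rotations of the $(x_1,x_2)$-plane lies in $[0.9\,l,l]$. Each such $k$ contributes dimension $\binom{l-k+n-2}{n-2}$, so $\dim\mathcal H_l\geq c\,l^{n-1}$. A unit covector with angular momentum at least $0.9$ lies over $x_1^2+x_2^2\geq0.81$. By semiclassical elliptic regularity, the normalised $v\in\mathcal H_l$ are therefore uniformly $O(l^{-\infty})$ in $C^\infty$ where $x_1^2+x_2^2\le0.8$. Hence
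\[
\|\chi v\|=1+o(1),\qquad\big\|\big(P-l-\tfrac{n-1}2\big)\chi v\big\|=O(l^{-\infty}).
\]
By the spectral theorem, $P$ has at least $\dim\mathcal H_l$ eigenvalues within $O(l^{-\infty})$ of $l+\frac{n-1}2$. This proves ii).
\end{proof}

\begin{rem}
In step 1), $w=0$ when $1/a_1+1/a_2\geq1$. Thus the operators of that family all have the same corner symbol, and the three-term formula \eqref{eq:three} holds for them exactly when $1/a_1+1/a_2\geq1$. No condition on the corner flow alone can therefore be both necessary and sufficient for \eqref{eq:three}.
\end{rem}

\end{document}
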